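\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\renewcommand{\phi}{\varphi}
\newcommand{\CAT}{\operatorname{CAT}}
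\newcommand{\hyp}{\operatorname{H}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\di}{\partial_{\infty}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subset}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{M\"obius structures and inversions: boundary at infinity
of symmetric spaces of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study M\"obius structures in which distinct points may be at
distance zero, as happens at infinity of a symmetric space of higher
rank. We prove that a compact connected M\"obius space in which any two
opposite points are interchanged by an inversion is a flag manifold at
infinity of a symmetric space of noncompact type, and that the
inversions are the points of that symmetric space. The same conclusion
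holds for two-point homogeneous M\"obius spaces. This extends the
Buyalo--Schroeder characterization from rank one to all ranks, and it
needs neither the Ptolemy inequality, nor circles, nor uniqueness of
inversions.
\end{abstract}

\section{Introduction}
\label{sect:introduction}

A M\"obius structure is what is left of a metric when only its
cross-ratios are remembered. The boundary at infinity of every
$\CAT(-1)$ space carries such a structure \cite{Bou}, \cite{FS1}, and
a basic problem is to recognize the boundaries of symmetric spaces from
their M\"obius geometry alone.

In rank one the problem is solved. Foertsch and Schroeder \cite{FS2}
treated real hyperbolic spaces. Buyalo and Schroeder conjectured in
\cite{BS1}, and proved in \cite{BS2}, that {\em a compact Ptolemy space
which contains a Ptolemy circle, and which has a unique space inversion
for every pair of points and every sphere between them, is the boundary
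of a rank one symmetric space $\K\hyp^k$.} Freeman and Le Donne
\cite[Theorem~1.2]{FL} characterized snowflakes of these boundaries by
two-point M\"obius homogeneity. Group theoretic counterparts are found
in \cite{CCMT}, \cite{CD}.

Our aim is to solve the problem for all symmetric spaces of noncompact
type. Cross-ratios in higher rank were introduced by Labourie
\cite{Lab}, Kim \cite{Kim} and Beyrer \cite{Bey}, and Beyrer showed
that they distinguish irreducible symmetric spaces from each other. They
live on flag manifolds and do not come from metrics, because two flags
which are not in general position are at distance zero. The Ptolemy
inequality fails, and the M\"obius group is not a convergence group, so
the rank one arguments do not apply. We are led to the following
definitions.

Let $X$ be a nonempty compact Hausdorff space and
$d:X\times X\to[0,\infty)$ a continuous symmetric function which
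vanishes on the diagonal. Points $x$, $y$ are {\em opposite} if
$d(x,y)>0$, and $X_\om$ denotes the set of points opposite to $\om$. We
call $d$ a {\em kernel} if
\begin{itemize}
\item[(M1)] $X_\om$ is dense in $X$ for every $\om\in X$;
\item[(M2)] $X_\om\neq X_{\om'}$ whenever $\om\neq\om'$.
\end{itemize}
A {\em M\"obius structure} on $X$ is a class of kernels with the same
opposite pairs and the same cross-ratios, see
sect.~\ref{subsect:cross_ratios}, and $X$ with such a structure is a
{\em M\"obius space}. Every compact metric space without isolated points
is an example, with $X_\om=X\sm\om$. Another one is the Grassmannian of
$k$-planes in $\R^{2k}$, where $d(x,y)$ is the absolute value of the
determinant formed by orthonormal bases of $x$ and $y$.

An {\em inversion} of $X$ is a M\"obius involution which takes every
point to an opposite point. For a metric space this just means that
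there is no fixed point. We are interested in two properties.

\medskip\noindent
(I) Inversion: any two opposite points of $X$ are interchanged by some
inversion.

\medskip\noindent
(T) Two-point homogeneity: the M\"obius automorphisms of $X$ act
transitively on the ordered pairs of opposite points.

\medskip
Let $M$ be a symmetric space of noncompact type. By a {\em flag
boundary} of $M$ we mean an orbit $F\sub\di M$ of the identity component
of the isometry group which is invariant under the geodesic symmetries
of $M$ and does not lie in the boundary of a proper factor of $M$. Its
{\em canonical} M\"obius structure is given by the kernels
$e^{-(\xi|\eta)_o}$, $o\in M$, where $(\xi|\eta)_o$ is the Gromov
product, see sect.~\ref{subsect:model_structure}. In rank one
$F=\di M$. In general $F$ is a real flag manifold, and the Furstenberg
boundary of every $M$ occurs in this way. Our main result is as follows.

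\begin{thm}\label{thm:main} For a compact connected M\"obius space $X$
the following are equivalent:
\begin{itemize}
\item[(1)] $X$ has property {\rm(I)};
\item[(2)] $X$ has property {\rm(T)};
\item[(3)] $X$ is M\"obius equivalent to a flag boundary of a symmetric
space $M$ of noncompact type with its canonical M\"obius structure.
\end{itemize}
In that case, assigning to $o\in M$ the geodesic symmetry at $o$ gives a
bijection from $M$ onto the set of inversions of $X$.
\end{thm}

No finite dimensionality, local connectedness or building structure is
assumed. For metric spaces the theorem takes the following form. We
normalize $\K\hyp^k$ so that its maximal sectional curvature is $-1$,
and write $d_o$ for the metric $e^{-(\cdot|\cdot)_o}$ on $\di\K\hyp^k$.

\begin{cor}\label{cor:metric} Let $X$ be a compact connected metric
space with more than one point, in which any two distinct points are
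interchanged by a fixed point free M\"obius involution. Then $X$ is
M\"obius equivalent to $(\di\K\hyp^k,d_o^{\,s})$ for some $0<s\le1$, and
$s=1$ if $X$ contains a Ptolemy circle.
\end{cor}

The spaces of \cite[Conjecture~1.1]{BS1} are connected by
\cite[sect.~4.4]{BS1}, so the corollary contains that conjecture. The
idea of recovering a symmetric space as the set of inversions of its
boundary is due to \cite{BS2}. Our theorem says nothing about
disconnected spaces, and in particular it does not characterize
boundaries of Euclidean buildings.

Section~\ref{sect:moebius} contains generalities on M\"obius structures.
The proof of Theorem~\ref{thm:main} then has three steps. In
Section~\ref{sect:homogeneous} we prove Theorem~\ref{thm:basic}, which
applies to every compact connected homogeneous M\"obius space: its
M\"obius group is semisimple up to a compact kernel, and the space
fibers over a flag manifold. As in \cite{FL}, we rely on the structure
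theory of locally compact groups. In Section~\ref{sect:inversions} we
show that each of (I) and (T) forces the fibers to be points. In
Section~\ref{sect:model} we identify the M\"obius structure. Standard
facts on semisimple Lie algebras, parabolic subalgebras and symmetric
spaces are taken from \cite{Kn}, \cite{Eb}.

\tableofcontents

\section{M\"obius structures}
\label{sect:moebius}

In this section $X$ is an arbitrary compact M\"obius space.

\subsection{Kernels and cross-ratios}
\label{subsect:cross_ratios}

If each of $x$, $z$ is opposite to each of $y$, $u$, then the {\em
cross-ratio} of $(x,y,z,u)$ with respect to a kernel $d$ is
$$\frac{d(x,y)\,d(z,u)}{d(x,u)\,d(z,y)}.$$
Two kernels are {\em M\"obius equivalent} if they have the same opposite
pairs and the same cross-ratios. A homeomorphism between M\"obius spaces
is {\em M\"obius} if it pulls one M\"obius structure back to the other.

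We denote by $\cO\sub X\times X$ the set of opposite pairs. It is open
and dense. By (M1), any finitely many points have a common opposite
point. By (M2), the map $x\mapsto d(x,\cdot)$ embeds $X$ into $C(X)$, so
$X$ is metrizable.

\begin{lem}\label{lem:factor} Kernels $d$, $d'$ are M\"obius equivalent
if and only if $d'(x,y)=c(x)c(y)d(x,y)$ for a continuous function $c>0$.
In that case, with $q=d'/d$,
\begin{equation}\label{eq:factor}
c(x)^2=\frac{q(x,y)\,q(x,z)}{q(y,z)}
\end{equation}
for all pairwise opposite $x$, $y$, $z$.
\end{lem}

\begin{proof} Only the existence of $c$ needs proof. Equality of
cross-ratios says that the right hand side of (\ref{eq:factor}) is
unchanged when $y$ is replaced by another point opposite to $x$ and $z$,
and similarly for $z$. Given two choices $(y,z)$, $(y',z')$, take
mutually opposite $u$, $u'$ which are opposite to all of $x$, $y$, $z$,
$y'$, $z'$. Both choices can be changed to $(u,u')$ in two steps. Thus
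(\ref{eq:factor}) defines a function $c>0$. It is continuous because $y$,
$z$ can be kept fixed locally, and clearly $c(x)c(y)=q(x,y)$ on $\cO$.
\end{proof}

\subsection{M\"obius automorphisms}
\label{subsect:automorphisms}

Let $G=\aut X$ be the group of M\"obius automorphisms of $X$ with the
topology of uniform convergence. Fix a kernel $d$ of the M\"obius
structure. Every $g\in G$ has a unique {\em factor} $c_g>0$ with
$$d(gx,gy)=c_g(x)c_g(y)d(x,y),\qquad\text{and then}\qquad
c_{gh}(x)=c_g(hx)c_h(x).$$
By (\ref{eq:factor}), $c_g(x)$ is jointly continuous in $(g,x)$. We put
$$m(g)=\max c_g,\qquad D=\max d,\qquad
\kappa=D^{-1}\min_x\max_y d(x,y)>0.$$
Given $x$, choose $y$ with $d(gx,gy)\ge\kappa D$. Then
$c_g(x)c_g(y)\ge\kappa$, and therefore
\begin{equation}\label{eq:min_max}
\frac{1}{m(g^{-1})}=\min c_g\ge\frac{\kappa}{m(g)}.
\end{equation}

\begin{lem}\label{lem:proper} For every $t$ the set
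$\{g\in G:m(g)\le t\}$ is compact. In particular, $G$ is a second
countable locally compact group.
\end{lem}

\begin{proof} The function
$$\de(x,x')=\max_{y,z}|d(x,y)d(x',z)-d(x,z)d(x',y)|$$
is continuous, and by (M2) it vanishes exactly on the diagonal. We have
$\de(gx,gx')\le m(g)^4\de(x,x')$. As $X$ is compact, the maps $g$ with
$m(g)\le t$ are equicontinuous, and by (\ref{eq:min_max}) so are their
inverses. Hence every sequence of such maps subconverges to a
homeomorphism $h$. We have
$(\kappa/t)^2d(x,y)\le d(hx,hy)\le t^2d(x,y)$, and $h$ preserves
cross-ratios. Thus $h\in G$, and $m(h)\le t$ by continuity.
\end{proof}

\begin{rem}\label{rem:average} Every compact subgroup $C\sub G$
preserves a kernel of the M\"obius structure, namely $c(x)c(y)d(x,y)$,
where $\ln c=\int_C\ln c_g\,dg$ is the Haar average. For a
$C$-invariant kernel we have $c_{hg}=c_g$ for all $h\in C$, $g\in G$.
\end{rem}

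The next lemma is a relative of the Mautner phenomenon. It is our
substitute for the convergence property of M\"obius groups of metric
spaces.

\begin{lem}\label{lem:contraction} For every sequence $g_k\in G$ there is
a point $x\in X$ which is fixed by all $u\in G$ with
$g_kug_k^{-1}\to\id$.
\end{lem}

\begin{proof} Let $x_k$ be a maximum point of $c_{g_k}$. Passing to a
subsequence, we assume that $x_k\to x$. By (\ref{eq:min_max}),
$c_{g_k}(x_k)c_{g_k}(y)\ge\kappa$ for all $y\in X$. Suppose that
$u_k=g_kug_k^{-1}\to\id$. From $g_ku=u_kg_k$ we get
$c_{g_k}(ux_k)c_u(x_k)=c_{u_k}(g_kx_k)c_{g_k}(x_k)$, and so
\begin{multline*}
d(u_kg_kx_k,g_ky)-d(g_kx_k,g_ky)\\
=c_{g_k}(x_k)c_{g_k}(y)
\left(\frac{c_{u_k}(g_kx_k)}{c_u(x_k)}\,d(ux_k,y)-d(x_k,y)\right).
\end{multline*}
The left hand side tends to zero, and $c_{u_k}\to1$ uniformly. Hence
$d(ux,y)=c_u(x)d(x,y)$ for all $y$, and $ux=x$ by (M2).
\end{proof}

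\section{Homogeneous M\"obius spaces}
\label{sect:homogeneous}

We call $X$ {\em homogeneous} if $G$ is transitive on $X$. This follows
from (T), and also from (I) because any two points have a common
opposite point. The orbit maps $G\to X$ are then open, since $G$ is
second countable and locally compact. The goal of this section is

\begin{thm}\label{thm:basic} Let $X$ be a compact connected homogeneous
M\"obius space. Then there are
\begin{itemize}
\item[(a)] a real semisimple Lie algebra $\fl$ without compact ideals,
possibly zero, and a continuous homomorphism $\Ad:G\to\aut\fl$ with
compact kernel $R$, whose image contains the identity component $L$ of
$\aut\fl$;
\item[(b)] a continuous open $G$-equivariant map $\pi:X\to F$ onto an
$L$-conjugacy class $F$ of parabolic subalgebras of $\fl$;
\item[(c)] metrics on the fibers $X^f=\pi^{-1}(f)$, $f\in F$, which
induce their topology and for which $G$ maps fibers to fibers
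isometrically.
\end{itemize}
\end{thm}

We use the solution of Hilbert's fifth problem in the following form,
see \cite[Chapter~IV]{MZ}. If $H$ is a locally compact group with
identity component $H_0$ and $H/H_0$ is compact, then every neighborhood
of the identity contains a compact normal subgroup $N$ such that $H/N$
is a Lie group. If $H$ is connected, then it has a largest compact normal
subgroup, and the quotient by that subgroup is a Lie group.

\subsection{Semisimplicity of the M\"obius group}
\label{subsect:semisimple}

Let $W$ be the largest compact normal subgroup of $G_0$. It is normal in
$G$, and $G_0/W$ is a connected Lie group without nontrivial compact
normal subgroups. Let $\fl$ be its Lie algebra and $\Ad:G\to\aut\fl$ the
action by conjugation. We choose the kernel $d$ to be $W$-invariant, so
that $c_g$ depends only on the class of $g$ in $G/W$.

\begin{lem}\label{lem:finite_set} Let $\Omega\sub G$ be either a
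neighborhood of the identity or the group $G_0$. Then there are a finite
set $S\sub\Omega$ and $\ep>0$ such that
$\max_{g\in S}d(x,gx)\ge\ep$ for every $x\in X$.
\end{lem}

\begin{proof} By compactness it suffices to show that $\Omega x$ meets
$X_x$ for every $x$. In the first case $\Omega x$ is a neighborhood of
$x$, and $X_x$ is dense. In the second case we show that $G_0x$ is
dense. For every neighborhood $U$ of the identity, $UG_0$ contains an
open subgroup of $G$ by van Dantzig's theorem applied to $G/G_0$. That
subgroup has open orbits, so it is transitive on the connected space
$X$. Thus $UG_0x=X$ for every $U$.
\end{proof}

For such a set $S$ we put
$\be=\min_{g\in S}(\min c_g/\max c_g)>0$.

\begin{lem}\label{lem:semisimple} The Lie algebra $\fl$ is semisimple
and has no compact ideals.
\end{lem}

\begin{proof} Assume that the radical of $G_0/W$ is nontrivial, and let
$V$ be the last nontrivial term of its closed derived series. This is a
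closed connected abelian subgroup, normal in $G/W$. Its maximal torus is
compact and normal, hence trivial, so $V$ is a vector group. Fix a norm
on $V$, and let $\Omega\sub G$ be a neighborhood of the identity such
that $|g^{-1}vgv^{-1}|\le|v|$ for all $g\in\Omega$, $v\in V$. Take
$S\sub\Omega$ and $\ep$ from Lemma~\ref{lem:finite_set}. We use the same
notation for elements of $V$ and for their lifts to $G$.

Given $t>0$, let $v$ be a maximum point of $m$ on the ball
$\{|v|\le t\}$, and let $x$ be a maximum point of $c_v$. Choose $g\in S$
with $d(x,gx)\ge\ep$, and put $v'=g^{-1}vgv^{-1}$. Then $v'^{-1}$ lies
in the same ball, so $c_{v'}\ge1/m(v)$. Since $vg=gv'v$, we obtain
$$c_v(gx)c_g(x)=c_g(v'vx)\,c_{v'}(vx)\,c_v(x)\ge\min c_g,$$
that is, $c_v(gx)\ge\be$. Therefore
$$D\ge d(vx,vgx)\ge m(v)\be\ep.$$
As $t$ is arbitrary, $m$ is bounded on the closed noncompact group $V$.
This contradicts Lemma~\ref{lem:proper}, so $\fl$ is semisimple. A
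compact ideal of $\fl$ would generate a compact normal subgroup of
$G_0/W$.
\end{proof}

\begin{lem}\label{lem:compact_kernel} The kernel $R$ of $\Ad$ is compact.
\end{lem}

\begin{proof} Take $S\sub G_0$ and $\ep$ from Lemma~\ref{lem:finite_set}.
Given $r\in R$ and $x\in X$, choose $g\in S$ with $d(x,gx)\ge\ep$. Since
$r$ and $g$ commute modulo $W$, we have $c_r(gx)c_g(x)=c_g(rx)c_r(x)$,
so $c_r(gx)\ge\be c_r(x)$. Thus $D\ge d(rx,rgx)\ge\be\ep\,c_r(x)^2$, and
Lemma~\ref{lem:proper} applies.
\end{proof}

Since $\fl$ is semisimple, $\Ad(G_0)=L$. This proves
Theorem~\ref{thm:basic}(a).

\subsection{Approximation by manifolds}
\label{subsect:approximation}

The group $G/R$ is an open subgroup of $\aut\fl$, so $G_0R$ has finite
index in $G$ and $G/G_0$ is compact. Hence there are compact normal
subgroups $R\supset N_1\supset N_2\supset\dots$ of $G$, shrinking to the
identity, such that $G_i=G/N_i$ are Lie groups. The spaces $X_i=X/N_i$
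are closed connected homogeneous manifolds of the $G_i$, and $G$, $X$ are
the inverse limits of the $G_i$, $X_i$.

Let $\fg_i$, $\fr_i$ be the Lie algebras of $G_i$, $R/N_i$. By Levi's
theorem, $\fl=\fg_i/\fr_i$ lifts to a subalgebra of $\fg_i$. The lift
commutes with $\fr_i$, because a connected group of automorphisms of a
compact Lie group is relatively compact, while $\fl$ has no compact
ideals. Thus
$$\fg_i=\fl\oplus\fr_i,$$
where $\fl$ is the sum of the noncompact simple ideals. These splittings
are compatible, so they define a continuous homomorphism $\wt L\to G$
from the universal cover of $L$. In particular we have a map
$\exp:\fl\to G$, and $g\exp(e)g^{-1}=\exp(\Ad(g)e)$ for $g\in G$,
$e\in\fl$.

For $x\in X$ let $\fh_i(x)\sub\fg_i$ be the Lie algebra of the
stabilizer of the image of $x$ in $X_i$. It depends continuously and
equivariantly on $x$. Its projection $\fh(x)$ to $\fl$ is the Lie algebra
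of $\Ad(G_x)$, which does not depend on $i$.

\subsection{Fibration $\pi:X\to F$}
\label{subsect:fibration}

Let $\theta$ be a Cartan involution of $\fl$, $\fl=\fk\oplus\fp$ the
Cartan decomposition, $\fa\sub\fp$ a maximal abelian subspace,
$\fl=\fl_0\oplus\bigoplus_\al\fl_\al$ the restricted root decomposition,
and $\fn$ the sum of the positive root spaces.

For a parabolic subalgebra $\fq\sub\fl$, where $\fq=\fl$ is allowed, let
$\fq^+$ be the subalgebra generated by the nilradicals of the minimal
parabolic subalgebras contained in $\fq$. If $\fl_0\sub\fq$, then
$\fq^+$ is generated by the root spaces lying in $\fq$. Thus $\fq^+$ is
an ideal of $\fq$, and $\fq/\fq^+$ is a quotient of $\fl_0$, which is
isomorphic to the Lie algebra of a compact group. A parabolic subalgebra
that contains $\fn$ also contains $\fl_0\oplus\fn$, and every parabolic
subalgebra is spanned by the minimal ones inside it. Hence
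\begin{equation}\label{eq:parabolic_unique}
\fq_1^+\sub\fq_2\quad\text{implies}\quad\fq_1\sub\fq_2.
\end{equation}

\begin{lem}\label{lem:parabolic} For every $x\in X$ there is a unique
parabolic subalgebra $\fq\sub\fl$ such that
$\fq^+\sub\fh_i(x)\sub\fq\oplus\fr_i$ for all $i$.
\end{lem}

\begin{proof} For any single $i$ these inclusions give
$\fq^+\sub\fh(x)\sub\fq$, which determines $\fq$ by
(\ref{eq:parabolic_unique}). By homogeneity, it therefore suffices to
find $\fq$ for a fixed $i$ and one point $x$.

Take $a\in\fa$ on which the positive roots have positive and pairwise
distinct values. The sequence $g_k=\exp(-ka)$ contracts $\exp\fn$, so by
Lemma~\ref{lem:contraction} the fixed point set of $\exp\fn$ in $X$
contains a point $x_0$. This set is compact and invariant under
$\exp\fa$. Thus it contains an accumulation point $x$ of $\exp(ta)x_0$,
$t\to\infty$. Since $\ad a$ is diagonalizable over $\R$, the subspaces
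$e^{t\ad a}\fh_i(x_0)$ converge to an $\ad a$-invariant subspace. Hence
$\fh=\fh_i(x)$ contains $\fn$, and it is the sum of its intersections
with $\fl_0\oplus\fr_i$ and with the $\fl_\al$.

Let $\Psi$ be the set of roots $\al$ with $\fh\cap\fl_\al\neq0$. We claim
that $\fl_\al\sub\fh$ for $\al\in\Psi$. This is known for $\al>0$. If
$\al<0$ and $0\neq e\in\fh\cap\fl_\al$, then $e$ and $\theta e\in\fn$
generate a copy of $\mathfrak{sl}_2(\R)$ in $\fh$. Its Weyl element
preserves $\fh$ and maps $\fl_{-\al}\sub\fh$ onto $\fl_\al$, which
proves the claim. It follows that
$\fq=\fl_0\oplus\bigoplus_{\al\in\Psi}\fl_\al$ is a subalgebra. It is
parabolic and satisfies the required inclusions.
\end{proof}

\begin{rem} Closed cocompact subgroups of semisimple Lie groups are
described in \cite{Wi}. In general they involve lattices in Levi
factors. Lemma~\ref{lem:parabolic} excludes lattices in noncompact simple
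factors for stabilizers of points of a M\"obius space.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:basic}] It remains to prove (b)
and (c). Let $\pi(x)$ be the subalgebra $\fq$ of
Lemma~\ref{lem:parabolic}. The map $\pi$ is equivariant. Thus it is a
continuous open map onto a $G$-orbit $F$, and $F$ is a single $L$-orbit
because it is connected. As $R$ acts trivially on $F$, the map $\pi$
factors through fiber bundles $X_i\to F$, whose fibers we denote by
$X_i^f$.

Fix $f=\fq\in F$. Its stabilizer $G_i^f\sub G_i$ has Lie algebra
$\fq\oplus\fr_i$, has finitely many components, and is transitive on
$X_i^f$. The Lie algebra $(\fq\oplus\fr_i)/\fq^+$ is that of a compact
group, so it carries a $G_i^f$-invariant inner product. By
Lemma~\ref{lem:parabolic}, the infinitesimal action presents every
tangent space of $X_i^f$ as a quotient of this Lie algebra. The quotient
norms form a $G_i^f$-invariant Riemannian metric on $X_i^f$, which we
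transport by $G$ to the other fibers. Let $\rho_i$ be the resulting
distance, equal to $\infty$ between different components. Then
$\rho=\sum_i2^{-i}\min(1,\rho_i)$ is a metric on each $X^f$ as
required.
\end{proof}

\section{M\"obius spaces with many inversions}
\label{sect:inversions}

We keep the notation of Section~\ref{sect:homogeneous}, including the
Riemannian metrics on the fibers $X_i^f$, and prove

\begin{pro}\label{pro:trivial_fibers} If a compact connected M\"obius
space $X$ has property {\rm(I)} or {\rm(T)}, then $\pi:X\to F$ is a
homeomorphism and $R$ is trivial.
\end{pro}

Under (I) it is not yet known that $G$ is noncompact. The arguments
below therefore include the case $\fl=0$, where $F$ is a point.

\subsection{Inversions and Cartan involutions}
\label{subsect:cartan}

\begin{lem}\label{lem:cartan} If $\phi$ is an inversion, then $\Ad\phi$
is a Cartan involution of $\fl$.
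\end{lem}

\begin{proof} Choose $d$ invariant under the compact group $R\cup R\phi$.
If $\Ad g$ commutes with $\Ad\phi$, then $g\phi\in R\phi g$, and so
$c_g(\phi x)=c_{g\phi}(x)=c_g(x)$. Therefore
$$c_g(x)^2d(x,\phi x)=d(gx,g\phi x)\le D.$$
The function $d(x,\phi x)$ has a positive minimum. By
Lemma~\ref{lem:proper}, the centralizer of $\Ad\phi$ in $L$ is compact.

There is a Cartan decomposition $\fl=\fk\oplus\fp$ which is invariant
under the involution $\Ad\phi$. By compactness of the centralizer,
$\Ad\phi$ fixes no nonzero vector of $\fp$, so it is $-\id$ on $\fp$.
Since $\fl$ has no compact ideals, $\fk=[\fp,\fp]$, and $\Ad\phi$ is the
identity on $\fk$.
\end{proof}

From now on we assume (I) or (T). Then the open set
$(\pi\times\pi)(\cO)\sub F\times F$ is a single $G$-orbit. This is clear
under (T). Under (I) it follows from Lemma~\ref{lem:cartan}, because a
Cartan involution takes each parabolic subalgebra to an opposite one, and
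$L$ is transitive on the pairs of opposite parabolic subalgebras in $F$.
We fix a pair $(f,f')$ in that orbit and put
$$E=X^f\times X^{f'},\qquad E_i=X_i^f\times X_i^{f'}.$$

\begin{lem}\label{lem:dense} The set $\cO\cap E$ is open and dense in $E$.
\end{lem}

\begin{proof} Any $(x,y)\in E$ is a limit of pairs $(x_k,y_k)\in\cO$. As
the orbit map of $(f,f')$ is open, there are $g_k\to\id$ in $G$ with
$g_k(f,f')=(\pi(x_k),\pi(y_k))$. The pairs $g_k^{-1}(x_k,y_k)$ lie in
$\cO\cap E$ and converge to $(x,y)$.
\end{proof}

\subsection{Components of the fibers}
\label{subsect:components}

\begin{lem}\label{lem:components} Under {\rm(I)}, the fibers of $\pi$
have finitely many components.
\end{lem}

\begin{proof} A partition of $X^f$ into finitely many open sets is
$N_i$-invariant for large $i$. Thus it suffices to bound the number of
components of $X_i^f$ independently of $i$. Let $F_i$ be the space of
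components of the fibers of $X_i\to F$. It is a connected finite covering
of $F$ on which $G$ acts, and we have to bound its degree.

Fix an inversion $\phi$ with $\phi(f)=f'$, and let $\fl=\fk\oplus\fp$ be
the Cartan decomposition of $\theta=\Ad\phi$. We claim that for any
$b$, $b'\in F_i$ over $f$, $f'$ there is an inversion $\psi$ with
$$\Ad\psi=\theta\quad\text{and}\quad\psi(b)=b'.$$
By Lemma~\ref{lem:dense} there is an opposite pair over $(b,b')$, so some
inversion $\psi_1$ takes $b$ to $b'$. Being a Cartan involution,
$\Ad\psi_1=e^{2\ad p}\theta$ for some $p\in\fp$. Then $e^{2\ad p}$
preserves the subalgebras $f$ and $f'$. Since $\ad p$ is diagonalizable
over $\R$, so does $e^{t\ad p}$ for all $t$. By continuity, $\exp(tp)$
fixes $b$ and $b'$. Now $\psi=\exp(-p)\,\psi_1\exp(p)$ proves the claim.

Let $K\sub L$ and $\wt K\sub\wt L$ be the connected subgroups with Lie
algebra $\fk$. The kernel $Z$ of $\wt K\to K$ is a finitely generated
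central subgroup of $\wt K$. The group $K$ is transitive on $F$, so
$\wt K$ has open orbits in $F_i$ and is transitive on $F_i$. Given
$z\in Z$, apply the claim to $b$ and $b'=z\phi(b)$. The maps $\psi$ and
$z\phi$ of $F_i$ commute with $\wt K$ and agree at $b$, so they coincide.
As $\phi$ and $\psi$ are involutions and $\phi$ commutes with $z$, the
element $z^2$ acts trivially on $F_i$.

Hence every $Z$-orbit in $F_i$ has at most $|Z/2Z|$ points. The number of
$Z$-orbits over $f$ is at most the number of components of the stabilizer
of $f$ in the compact group $K$. Both bounds are independent of $i$.
\end{proof}

\subsection{Triviality of the fibers}
\label{subsect:trivial_fibers}

The group $G\times\Z/2$ acts on $X\times X$ and on $F\times F$, where $G$
acts diagonally and the generator $\tau$ of $\Z/2$ permutes the entries.
Let $\Ga$ be the stabilizer of $(f,f')$. It acts by isometries of the
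product metrics on $E$ and on every $E_i$.

We need the principal orbit theorem \cite[Theorem~IV.3.1]{Br}: if a
compact Lie group acts smoothly on a manifold with connected orbit space,
then there is a dense set of points whose stabilizer is conjugate into
the stabilizer of every point.

\begin{lem}\label{lem:covering} We have $E\sub\cO$.
\end{lem}

\begin{proof} Under (T), the set $\cO\cap E$ is a single $\Ga$-orbit. An
open orbit of a group of isometries is closed, so $\cO\cap E=E$ by
Lemma~\ref{lem:dense}.

Now assume (I), and suppose that there is a point $e\in E\sm\cO$. For an
inversion $\phi$ with $\phi(f)=f'$ consider its graph
$$S_\phi=\{(x,\phi x):x\in X^f\}\sub\cO\cap E.$$
It is compact, and it is the fixed point set of $(\phi,\tau)\in\Ga$ in
$E$. Let $\Sigma_k$ be the set of those $(\phi,\tau)$ for which $S_\phi$
is at distance at least $1/k$ from $E\sm\cO$, and let $T_k\sub\cO\cap E$
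be the closure of the union of their graphs. The set $\Sigma_k$ is
invariant under conjugation in $\Ga$, and $\cO\cap E=\bigcup_kT_k$ by
(I).

By Lemma~\ref{lem:components}, the component $C$ of $e$ in $E$ is open,
and by Lemma~\ref{lem:dense} it meets $\cO$. By Baire's theorem we can
fix $k$ such that $T_k\cap C$ has nonempty interior.

Fix $i$, and let $C_i$ be the component of $E_i$ which contains the image
of $C$. Let $\Ga_i$ and $\Sigma$ be the closures of the images of $\Ga$
and $\Sigma_k$ in the isometry group of the closed Riemannian manifold
$E_i$. Then $\Ga_i$ is a compact Lie group, and $\Sigma$ is invariant
under conjugation in $\Ga_i$. Every $\si\in\Sigma$ has the form
$(x,y)\mapsto(u^{-1}y,ux)$ for an isometry $u:X_i^f\to X_i^{f'}$. Its
fixed point set is the graph of $u$, which depends continuously on $\si$.
Therefore the image $T$ of $T_k$ in $E_i$ is exactly the set of points
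fixed by some element of $\Sigma$.

The projection $E\to E_i$ is open, so $T\cap C_i$ has nonempty interior.
By the principal orbit theorem for the manifold $\Ga_iC_i$, there is a
point of $T$ whose stabilizer is conjugate into the stabilizer of each
point of $C_i$. The former stabilizer meets $\Sigma$, hence so do all the
latter. Thus $C_i\sub T$.

It follows that $T_k$ meets the orbit $(N_i\times N_i)e$ for every $i$.
Since $T_k$ is closed and the $N_i$ shrink to the identity,
$e\in T_k\sub\cO$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:trivial_fibers}] By
Lemma~\ref{lem:covering}, points $x$, $y$ are opposite if and only if
$(\pi(x),\pi(y))\in G(f,f')$. Thus $X_x$ depends only on $\pi(x)$, and
$\pi$ is injective by (M2). The group $R$ acts trivially on $F$, hence on
$X$.
\end{proof}

\section{The model spaces}
\label{sect:model}

\subsection{The M\"obius structure of a flag boundary}
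\label{subsect:model_structure}

The cross-ratio described here is that of \cite{Bey}. We recall what we
need. Let $M$ be a symmetric space of noncompact type, $L$ the identity
component of its isometry group, and $K\sub L$ the stabilizer of
$o\in M$. We identify $\fp$ with $T_oM$. For $\xi\in\di M$ let
$\gamma_\xi$ be the unit speed ray from $o$ to $\xi$ and $b_\xi$ its
Busemann function, with $b_\xi(o)=0$. The Gromov product is
\begin{equation}\label{eq:gromov}
(\xi|\eta)_o=\lim_{t\to\infty}
\Bigl(t-\tfrac12|\gamma_\xi(t)\gamma_\eta(t)|\Bigr)
=-\tfrac12\inf_M(b_\xi+b_\eta)\in[0,\infty].
\end{equation}
In the second equality, ``$\ge$'' is the triangle inequality, and
``$\le$'' follows by evaluating $b_\xi+b_\eta$ on the segment
$\gamma_\xi(t)\gamma_\eta(t)$. Put $d_o(\xi,\eta)=e^{-(\xi|\eta)_o}$. By
(\ref{eq:gromov}), for every isometry $g$ of $M$ we have
\begin{equation}\label{eq:model_factor}
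d_o(g\xi,g\eta)=d_{g^{-1}o}(\xi,\eta)
=e^{-b_\xi(g^{-1}o)/2}\,e^{-b_\eta(g^{-1}o)/2}\,d_o(\xi,\eta).
\end{equation}
Any $\xi$, $\eta$ lie in the boundary of a common flat. Moving the base
point into that flat, we see that $d_o(\xi,\eta)>0$ if and only if $\xi$,
$\eta$ are joined by a geodesic.

\begin{pro}\label{pro:model} Let $F\sub\di M$ be an $L$-orbit which is
invariant under the geodesic symmetries. Then $d_o$ is a kernel on $F$,
and its M\"obius structure does not depend on $o$. The geodesic
symmetries are inversions of $F$, and $F$ has properties {\rm(I)} and
{\rm(T)}.
\end{pro}

\begin{proof} By the Bruhat decomposition, the pairs in $F\times F$
joined by a geodesic form one open dense $L$-orbit, and each $F_\xi$ is
dense in $F$. The function $d_o$ is continuous on that orbit by
(\ref{eq:model_factor}). It vanishes elsewhere, and it is upper
semicontinuous by (\ref{eq:gromov}). Thus it is continuous.

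To check (M2), let $\xi\in F$ be the end point of $\exp(tv)o$, where
$v\in\fa$ lies in the closed positive chamber. The stabilizer of the set
$F_\xi$ contains the stabilizer of $\xi$, so it is a parabolic subgroup.
If it were strictly larger, it would contain a representative of the
reflection $s_\al$ in a simple root with $\al(v)>0$. But the direction
$-v$ gives a point of $F_\xi$, while $-s_\al v$ does not. Hence the two
stabilizers coincide, which is (M2).

By (\ref{eq:model_factor}), the kernels $d_o$ are M\"obius equivalent and
the isometries preserving $F$ are M\"obius maps. This gives (T). The
symmetry at a point $p\in M$ interchanges the ends of every geodesic
through $p$. Thus it is an inversion, and (I) holds.
\end{proof}

\subsection{Identification with a model space}
\label{subsect:identification}

\begin{pro}\label{pro:identification} Let $\fl$ be a semisimple Lie
algebra without compact ideals, $L$ the identity component of $\aut\fl$,
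and $P\sub L$ a parabolic subgroup. Suppose that $L$ acts faithfully on
$X=L/P$ and preserves a M\"obius structure on $X$. Then $X$ is
equivariantly M\"obius equivalent to a flag boundary of $M=L/K$, where
the metric of $M$ is a suitable multiple of the Killing form.
\end{pro}

\begin{proof} We take $P$ to contain $\exp\fa$ and $\exp\fn$, and $d$ to
be $K$-invariant. Let $f\in X$ be the point with stabilizer $P$, let
$w\in K$ represent the longest element of the Weyl group, and put
$f'=wf$. The orbit $L(f,f')$ is dense in $X\times X$. Hence $f$, $f'$ are
opposite, and we normalize $d(f,f')=1$.

The map $g\mapsto c_g(f)$ is a homomorphism $P\to(0,\infty)$. It is
trivial on $\exp\fn$, and
$$c_{\exp a}(f)=e^{-\langle v,a\rangle/2},\qquad a\in\fa,$$
for some $v\in\fa$. By the Iwasawa decomposition and the identity
$c_g(hf)=c_{gh}(f)/c_h(f)$, the vector $v$ determines all the factors
$c_g$, $g\in L$. Thus it determines $d$ on $L(f,f')$, and by continuity
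everywhere. In particular $v\neq0$, since otherwise $d\equiv1$. We scale
the metric of $M$ so that $|v|=1$.

The group $\exp\fa$ fixes $f'$, and
$c_{\exp a}(f')=e^{-\langle wv,a\rangle/2}$. Since
$c_{\exp a}(f)c_{\exp a}(f')=1$, we have $wv=-v$.

For a simple root $\al$ consider a homomorphism $\mathrm{SL}_2(\R)\to L$
which maps $\mathrm{SO}(2)$ into $K$, the upper and lower unipotent
subgroups into $\exp\fl_\al$ and $\exp\fl_{-\al}$, and
$\mathrm{diag}(e^s,e^{-s})$ to $\exp(s\al^\vee)$, where $\al^\vee\in\fa$
is the coroot. For $|t|<\pi/2$, the image $k_t\in K$ of the rotation by
$t$ decomposes as
$$k_t=n^-\exp\bigl(\ln(\cos t)\,\al^\vee\bigr)\,n^+,\qquad
n^\pm\in\exp\fl_{\pm\al}.$$
From $c_{k_t}=1$ we get
$c_{n^-}(f)=(\cos t)^{\langle v,\al^\vee\rangle/2}$. Moreover $n^-$ fixes
$f'$, and $c_{n^-}(f')=1$. Hence
$$d(k_tf,f')=d(n^-f,n^-f')=(\cos t)^{\langle v,\al^\vee\rangle/2}.$$
As $d$ is bounded, $\al(v)\ge0$. If $\exp\fl_{-\al}\sub P$, then $k_tf=f$
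and so $\al(v)=0$.

It follows that $P$ fixes the end point $\xi\in\di M$ of the ray
$\exp(tv)o$, and we obtain an equivariant map $j:X\to L\xi$ with
$j(f)=\xi$. Since $wv=-v$, the orbit $L\xi$ is invariant under the
geodesic symmetries, and $d_o(jf,jf')=1$. By (\ref{eq:model_factor}), the
factor of $d_o$ at $\xi$ equals $e^{-\langle v,a\rangle/2}$ for $\exp a$,
and it equals $1$ on $K$ and on $\exp\fn$. Therefore
$d(x,y)=d_o(jx,jy)$ on $L(f,f')$, and by continuity on all of
$X\times X$. By (M2), $j$ is injective. Finally, $L\xi$ does not lie in
the boundary of a proper factor of $M$, because $L$ acts faithfully on
it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}] By
Proposition~\ref{pro:model}, (3) implies (1) and (2). Assume (1) or (2).
By Theorem~\ref{thm:basic} and Proposition~\ref{pro:trivial_fibers},
$\Ad$ identifies $G$ with a subgroup of $\aut\fl$ containing $L$, and
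$X=L/P$ for a parabolic subgroup $P$. Now (3) follows from
Proposition~\ref{pro:identification}.

The points $o\in M$ correspond bijectively to the Cartan involutions
$\theta_o$ of $\fl$. The symmetry at $o$ induces an inversion $\phi_o$ of
$X$ with $\Ad\phi_o=\theta_o$. Since $\Ad$ is injective, every inversion
is of this form by Lemma~\ref{lem:cartan}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:metric}] By
Theorem~\ref{thm:main}, $X$ is a flag boundary $L\xi$ of some $M$, and any
two distinct points of it are opposite. Let $v\in\fa$ be the direction of
$\xi$. Its Weyl group orbit is then $\{v,-v\}$. This orbit spans $\fa$,
because $\xi$ is not in the boundary of a proper factor. Thus $M$ has
rank one, and the M\"obius structure is that of $d_o^{\,s}$ on
$\di\K\hyp^k$ for some $s>0$.

By Lemma~\ref{lem:factor}, $d_o^{\,s}$ is bi-Lipschitz to a metric. As
$(\di\K\hyp^k,d_o)$ contains a rectifiable circle, $s\le1$. If $s<1$,
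then the Ptolemy inequality for $d_o$, see \cite{FS1}, gives the strict
Ptolemy inequality for $d_o^{\,s}$ on all quadruples of distinct points.
In that case $X$ has no Ptolemy circle.
\end{proof}

\begin{rem}\label{rem:sharp} The following examples show the role of the
hypotheses. The boundary of a regular tree of valence at least three has
(I) and (T), but it is not connected. On a flat $2$-torus any two points
are interchanged by an isometric involution, so fixed points cannot be
allowed for inversions. Finally, if $F$ is a flag boundary, then the
function $d_o(\xi,\eta)(2+\langle a,b\rangle)$ of $(\xi,a)$,
$(\eta,b)\in F\times S^n$ satisfies (M1) and (I). Thus (M2) cannot be
weakened to the condition that the functions $d(\om,\cdot)$ are pairwise
nonproportional.
\end{rem}

\end{document}
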